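# Every diagram of ∞-toposes models multimodal homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We interpret multimodal adjoint type theory in every homotopy-coherent diagram of Grothendieck ∞-toposes and accessible left exact functors, over an arbitrary 2-category of modes. The model has inductive types, pushouts, and strictly cumulative univalent universes closed under all type formers, including the modalities. Without universes and inductive types, the construction applies to every diagram of locally cartesian closed ∞-categories and left exact functors. This answers two questions of Shulman.

## 1. Introduction

Homotopy type theory can be interpreted in every Grothendieck ∞-topos [17]. To reason about functors between ∞-toposes one uses multimodal type theory (MTT) [7], or its extension, multimodal adjoint type theory (MATT) [18]. Both are parametrised by a strict 2-category $\mathcal M$. Their semantics requires $\mathcal M$ to act strictly on contexts, by left adjoints of the modalities. A diagram of ∞-toposes, however, is only homotopy coherent, and its functors need not have left adjoints.

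**Previous results.**

- Shulman [18] interprets MATT in pseudofunctorial diagrams of *ordinary* categories. The functors must preserve limits of the size of the mode theory, not counting freely added right adjoints. He asks whether this hypothesis can be weakened, and whether intensional MATT can be interpreted in every diagram of ∞-toposes.
- Univalent models of MTT are known in cubical presheaves on strict diagrams of ordinary categories [1], and for particular modalities, as in [9].
- Uemura [21] encodes diagrams of ∞-toposes of special shapes, called mode sketches, in plain homotopy type theory. He notes that to use MTT "one would have to rectify not only ∞-logoses but also functors and natural transformations between them".
- Cherradi [5] interprets type theory in a single locally cartesian closed ∞-category. Two recent preprints [22, 23] address the non-modal internal language conjecture.

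We answer both of Shulman's questions. The mode theory is arbitrary, the diagram is only homotopy coherent, and only finite limits need be preserved.

**Method.** We use the idea by which Mannaa and Møgelberg [15] model ticks; see also [4]. Their category of covariant presheaves has no object of ticks. They interpret a tick assumption by a left adjoint that collects all possible "pasts" of a stage, and only the right adjoint acts on types.

We embed an arbitrary diagram into covariant presheaves so that each functor becomes a strict reindexing. Context locks are then colimits over pasts. These colimits need not be homotopy invariant. This does no harm, because only their right adjoints act on types.

Evaluation embeddings of the kind we use are classical for ordinary categories [3]. Cutting a type theory out of a larger presheaf model follows [5].

## 2. Statement

We work in ZFC with unboundedly many inaccessible cardinals. *Lex* means finite-limit-preserving.

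### Diagrams

Let $\mathcal M$ be a small strict 2-category. An *$\mathcal M$-diagram* consists of quasi-categories $\mathcal E_p$ with associative and unital actions
$$N\mathcal M(p,q)\times\mathcal E_p\to\mathcal E_q .$$
Every $(\infty,2)$-functor $\mathcal M\to\mathrm{Cat}_\infty$ is equivalent to one of this form [14, A.3.4.13]. Write $F_\mu$ for the action of $\mu:p\to q$. We assume that each $\mathcal E_p$ has finite limits and is locally cartesian closed, and that each $F_\mu$ is lex.

A morphism $\tilde A\to A$ of an ∞-category $\mathcal X$ is *univalent* if pullback gives a monomorphism $\mathrm{Map}(T,A)\to(\mathcal X/T)^\simeq$ for every $T$.

A *hierarchy* consists of univalent morphisms $v_{p,i}$ of $\mathcal E_p$, for $i\in\mathbb N$, whose classes of pullbacks $\mathcal D_{p,i}$ satisfy three conditions:

- $\mathcal D_{p,i}$ contains the equivalences and is closed under composition, diagonals and dependent products.
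- $\mathcal D_{p,i+1}$ contains $\mathcal D_{p,i}$ and the map $\mathrm{cod}(v_{p,i})\to1$.
- $F_\mu\mathcal D_{p,i}\subseteq\mathcal D_{q,i}$ for every $\mu:p\to q$.

Let $\mathcal D_{p,\infty}$ be the class of all morphisms. If no hierarchy is given, only the level $i=\infty$ is used below.

We say that $\mathcal E_p$ *has inductive types* if its slices have pullback-stable initial objects, pushouts, natural numbers objects and W-types. The last two mean initial algebras for $X\mapsto1+X$ and $X\mapsto\sum_{a:A}X^{B(a)}$.

### Models

We use the strongest form of MATT. In the terminology of [18], all morphisms are tangible, sharp and transparent, and all left adjoints are sinister. This theory contains MTT.

A model [7, 18] has categories of contexts $\mathrm{Ctx}_p$ with terminal objects, carrying presheaves of types and terms. It has *locks* $\Gamma\mapsto\Gamma/\mu$, forming a strict 2-functor $\mathcal M^{\mathrm{coop}}\to\mathrm{Cat}$. It also has the following structure, with all operations on types and terms strictly stable under substitution.

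1. **Context extension.** For a type $A$ in $\Gamma/\mu$ there is a context $\Gamma.^\mu A$. Maps $\Delta\to\Gamma.^\mu A$ correspond naturally to pairs of a map $\theta:\Delta\to\Gamma$ and a term of $A[\theta/\mu]$.
2. **Function types.** For $B$ in $\Gamma.^\mu A$ there is a type in $\Gamma$ whose terms correspond bijectively to those of $B$.
3. **Positive modalities.** For $A$ in $\Gamma/\mu$ there is a type $\langle\mu|A\rangle$ in $\Gamma$, and an operation $\mathsf{mod}$ from terms of $A$ to terms of $\langle\mu|A\rangle$. For $A$ in $\Gamma/\nu\mu$ this gives a map $\Gamma.^{\nu\mu}A\to\Gamma.^\nu\langle\mu|A\rangle$. Sections of types have chosen strict extensions along this map.
4. **Negative modalities.** If $\mu\dashv\mu^\dagger$ in $\mathcal M$ and $A$ is in $\Gamma/\mu^\dagger$, there is a type in $\Gamma$ whose terms correspond bijectively to those of $A$. The eliminator of [18] is this bijection followed by substitution along the counit.

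Identity types are *framed* if path induction, with judgmental computation, also applies to hypotheses $x:^\nu A,\ y:^\nu A,\ e:^\nu x=y$, for every $\nu$.

**Theorem A.** *Every diagram as above has a model of MATT over $\mathcal M$, with unit types, Σ-types, framed identity types and function extensionality, having the following properties.*

1. *The ∞-category of closed types at mode $p$ is $\mathcal E_p$. A context built from the empty one by extensions $\Gamma.^\mu A$ denotes an object $Z$, and its types form $\mathcal E_p/Z$. The formers Σ, Π and Id denote composition, dependent product and diagonal.*
2. *The modalities denote the functors $F_\mu$, and the 2-cells denote the given transformations. These identifications come from a map of $\mathcal M$-diagrams, so they are fully coherent.*
3. *A hierarchy yields strictly cumulative univalent universes. They denote the $v_{p,i}$ and are strictly closed under all the above type formers.*
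4. *If the $\mathcal E_p$ have inductive types, the model has empty types, natural numbers, W-types and pushouts. Computation is judgmental for point constructors and propositional for the path constructor. If the hierarchy is closed under these constructions, so are the universes.*

In the next statement, ∞-toposes are taken relative to a set-theoretic universe $\Omega$ that contains $\mathcal M$ and is a limit of inaccessibles. This is the usual condition for having enough Π-closed universes [13].

**Theorem B.** *Every $\mathcal M$-diagram of Grothendieck ∞-toposes and accessible lex functors has a model with all four properties.*

For example, Theorem B applies to every geometric morphism, since an adjunction of ∞-categories extends to a diagram on the free adjunction [16].

## 3. A strict presentation of the diagram

**Lemma 1.** *There are a strict 2-functor $B:\mathcal M\to\mathrm{Cat}$ and a strict map of diagrams $w:NB\to\mathcal E$ such that each $w_p$ is a localisation.*

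*Proof.* Put $Q_{r,n}=[n]\times\mathcal M(r,-)$. By the enriched Yoneda lemma, a map of diagrams $NQ_{r,n}\to X$ is an $n$-simplex of $X_r$.

Let $I$ be the category of triples $a=(r,n,\ x_a:NQ_{r,n}\to\mathcal E)$, with commuting triangles as morphisms. Write $Q_a=Q_{r,n}$. Let $B_p$ be the Grothendieck construction of $a\mapsto Q_a(p)$. It is strictly 2-functorial in $p$.

Given a chain $(a_0,z_0)\to\dots\to(a_k,z_k)$ in $B_p$, push it forward into $Q_{a_k}(p)$ and apply $x_{a_k}$. This defines $w_p$. It commutes with the actions, because the transition maps and the $x_a$ do.

The resulting map $NB_p\to NI\times\mathcal E_p$ is the relative nerve [14, §3.2.5] of the cocone $NQ_a(p)\to\mathcal E_p$. Inverting the cocartesian arrows of $B_p$ gives the colimit of the $Q_a(p)$ in $\mathrm{Cat}_\infty$ [14, 3.3.4.3]. It therefore suffices to show that this cocone is a colimit.

Regard simplicial sets as levelwise discrete simplicial spaces. In degree $k$, the homotopy colimit of
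$$a\mapsto NQ_a(p)_k=\mathrm{Hom}(Q_{p,k},Q_a)$$
is the nerve of its category of elements. That category is the disjoint union of the coslices $(p,k,\sigma)/I$, over the $k$-simplices $\sigma$ of $\mathcal E_p$. Each coslice has an initial object, so the cocone is a colimit of simplicial spaces.

The localisation from simplicial spaces to $\mathrm{Cat}_\infty$ preserves colimits, and sends a quasi-category, regarded in this way, to itself [10]. ∎

## 4. Turning the functors into reindexings

Choose an inaccessible $\kappa$ above the sizes of $\mathcal M$ and the $\mathcal E_p$. Let $\mathcal L_p$ be the ∞-category of lex functors from $\mathcal E_p$ to $\kappa$-small spaces. It is $\mathrm{Ind}(\mathcal E_p^{\mathrm{op}})$, so it has pushouts, and its filtered colimits are objectwise. The functor $Z\mapsto h_Z=\mathrm{Map}(Z,-)$ takes finite limits to colimits in $\mathcal L_p$ [14, §§5.3.5, 5.5.1].

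Let $\mathrm{Top}$ be the category of compactly generated spaces of rank less than $\kappa$. The projective model structure on $\mathrm{Top}^{B_p}$ is simplicial and left proper, and all its objects are fibrant. It presents the ∞-category of functors from $NB_p$ to $\kappa$-small spaces [14, 4.2.4.4]. By Lemma 1, restriction along $w_p$ embeds $\mathcal L_p$ fully faithfully in that ∞-category.

Let $C_p\subseteq\mathrm{Top}^{B_p}$ be the full **ordinary** subcategory of diagrams presenting objects of $\mathcal L_p$. Write $u:NC_p\to\mathcal L_p$ for the resulting functor. Since $F_\mu$ is lex, $c\mapsto cB_\mu$ maps $C_q$ to $C_p$. Define
$$\mathbf S_p=\mathrm{sSet}^{C_p},\qquad \mathcal P_p=\mathrm{Fun}(NC_p,\mathrm{Spaces}),\qquad (G_\mu X)(c)=X(cB_\mu).$$
There is no size bound on the values here. Then $G$ is a strict 2-functor on the $\mathbf S_p$, and it makes $\mathcal P$ an $\mathcal M$-diagram. Define
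$$J_p:\mathcal E_p\to\mathcal P_p,\qquad (J_pA)(c)=u(c)(A).$$
This functor is lex. The composite $J_pw_p$ is presented by the evaluation functor
$$B_p\to\mathbf S_p,\qquad b\mapsto\bigl(c\mapsto\mathrm{Sing}\,c(b)\bigr),$$
which is strictly 2-natural in $p$. Localising its source exhibits $J$ as a natural transformation of $(\infty,2)$-functors. In particular,
$$G_\mu J_p\simeq J_qF_\mu. \tag{1}$$

We now drop $p$ where possible. Write $y(c)=C(c,-)$, and call a map $y(c)\to X$ a *point* of $X$. Points $y(c)\to JZ$ correspond to maps $h_Z\to u(c)$.

Let $\mathcal D$ be a pullback-stable class in $\mathcal E$. A map in $\mathcal P$ is a *$\mathcal D$-map* if its pullback to each point is a pullback of $Jf$ for some $f\in\mathcal D$. When $\mathcal D$ consists of all morphisms, we say *$\mathcal E$-map*.

A point $g:y(c_0)\to K$ is *generic* if it is objectwise surjective on $\pi_0$ and, for every $\mathcal E$-map $X\to K$, restriction is an equivalence from the sections of $X$ to the sections of $g^*X$.

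**Lemma 2.**

(a) *$JZ$ has a generic point for which $h_Z\to u(c_0)$ is an equivalence.*

(b) *Given $y(c)\to JZ$ and $A\to Z$, the object $K=y(c)\times_{JZ}JA$ has a generic point exhibiting $u(c_0)$ as the pushout $m=u(c)\sqcup_{h_Z}h_A$ in $\mathcal L$.*

*Proof.* We present each object as $c'\mapsto\mathrm{Hom}(c_\bullet,c')$, where $c_\bullet$ is a cosimplicial object of $C$ whose structure maps are weak equivalences.

For (a), choose a cofibrant $a$ presenting $h_Z$, and put $c_n=a\otimes\Delta^n$. This works because every $c'$ is fibrant.

For (b), choose a cofibrant replacement $\hat c\to c$ and a cofibration $\hat c\to\hat m$ presenting $u(c)\to m$. Put
$$c_n=c\sqcup_{\hat c\otimes\Delta^n}(\hat m\otimes\Delta^n).$$
By left properness, $\hat m\otimes\Delta^n\to c_n$ is a weak equivalence. So $c_n$ lies in $C$, and the structure maps are weak equivalences. Writing $\underline{\mathrm{Hom}}$ for simplicial mapping complexes, we have
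$$\mathrm{Hom}(c_\bullet,c')=C(c,c')\times_{\underline{\mathrm{Hom}}(\hat c,c')}\underline{\mathrm{Hom}}(\hat m,c').$$
This is a pullback along a Kan fibration. Naturally in $c'$, it therefore presents
$$C(c,c')\times_{\mathrm{Map}(uc,uc')}\mathrm{Map}(m,uc')\simeq C(c,c')\times_{JZ(c')}JA(c')=K(c').$$

In either case the object is $\operatorname{colim}_{\Delta^{\mathrm{op}}}y(c_n)$, and $y(c_0)$ surjects onto it. The space of sections of an $\mathcal E$-map $X$ is the limit over $\Delta$ of its fibres at the points $y(c_n)$.

Over $y(c_n)$, the map $X$ is a pullback of some $Jf$, and every functor $JT$ inverts weak equivalences of $C$. So all transition maps between these fibres are equivalences. Since $\Delta$ is weakly contractible, the limit is the fibre at $y(c_0)$. ∎

A *refinement* of a point $y(c)\to JZ$ is a factorisation $h_Z\to h_{Z'}\to u(c)$. Since $u(c)$ is lex, refinements form a filtered ∞-category, and $u(c)=\operatorname{colim}h_{Z'}$. In (b) we thus have $m=\operatorname{colim}h_{Z'\times_ZA}$. Genericity gives
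$$\mathrm{Map}\bigl(y(c)\times_{JZ}JA,\ JT\bigr)\simeq m(T)\simeq\operatorname*{colim}_{Z'}\mathrm{Map}(Z'\times_ZA,\ T). \tag{2}$$
From right to left, this equivalence applies $J$ and restricts.

**Proposition 3.** *$J$ is fully faithful and preserves dependent products.*

*Proof.* Lemma 2(a) gives an equivalence $\mathrm{Map}(JZ,JT)\simeq JT(c_0)\simeq\mathrm{Map}(Z,T)$, which is left inverse to the action of $J$.

Let $f:A\to Z$ and $Y\to A$ be given. For any point $y(c)\to JZ$, taking fibres in (2) gives
$$\begin{aligned}
\mathrm{Map}_{JZ}(y(c),J\Pi_fY)&\simeq\operatorname{colim}\mathrm{Map}_Z(Z',\Pi_fY)\\
&\simeq\operatorname{colim}\mathrm{Map}_A(Z'\times_ZA,Y)\\
&\simeq\mathrm{Map}_{JA}(y(c)\times_{JZ}JA,\ JY).
\end{aligned}$$
The composite is induced by evaluation. So the comparison $J\Pi_fY\to\Pi_{Jf}JY$ is an equivalence on every fibre. ∎

**Lemma 4.**

(a) *If $K$ has a generic point, every $\mathcal D$-map $X\to K$ is a pullback of some $Jf$ with $f\in\mathcal D$.*

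(b) *Given $y(c)\to JZ$, every finite tower of $\mathcal D$-maps over $y(c)$ is pulled back from a tower in $\mathcal D$ over some refinement $Z'$. Finitely many maps between such pullbacks also descend to a refinement.*

*Proof.* (a) Let $g:y(c_0)\to K$ be generic. Then $g^*X$ is the pullback of some $Jf$, with $f\in\mathcal D$, along a map $y(c_0)\to JT$. By genericity this map extends to $K$. Let $X'\to K$ be the resulting pullback of $Jf$.

The internal hom from $X'$ to $X$ over $K$ is an $\mathcal E$-map. Indeed, at any point both objects are pulled back from one base $J(T_1\times T_2)$, and $J$ preserves internal homs in slices by Proposition 3.

By genericity again, the equivalence $g^*X'\simeq g^*X$ extends to a map $X'\to X$ over $K$. This map is an equivalence because $g$ is surjective.

(b) Use induction on the tower. If one stage is $y(c)\times_{JZ}JA$, then Lemma 2(b) and part (a) show that the next stage is pulled back along a map to some $JT$. By (2), that map comes from a refinement. The last assertion also follows from (2). ∎

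**Corollary 5.** *For $i\le\infty$, the $\mathcal D_{p,i}$-maps are closed under composition, diagonals and dependent products. The functor $G_\mu$ takes them to $\mathcal D_{q,i}$-maps.*

*Proof.* For the first claim, pull back to a point and apply Lemma 4(b) and Proposition 3.

For the second, a point $y(c)\to G_\mu\Gamma$ factors through the image under $G_\mu$ of the corresponding point $y(cB_\mu)\to\Gamma$. Over the latter point, the given map is a pullback of some $Jf$ with $f\in\mathcal D_{p,i}$. Now use (1) and the fact that $G_\mu$ preserves pullbacks. ∎

## 5. Strict classifiers

Give $\mathbf S_p$ the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise. *Fibration* means injective fibration. A *Kan map* is an objectwise Kan fibration, so every fibration is a Kan map. A map is *$\lambda$-small* if its strict fibres have cardinality less than $\lambda$.

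The functors $G_\mu$ preserve limits, monomorphisms, weak equivalences, Kan maps and $\lambda$-small maps. They need not preserve fibrations.

We use four standard facts. Throughout, $\lambda$ is a sufficiently large inaccessible, so $\lambda$-small maps are closed under composition and dependent products.

**(F1)** By right properness, $\mathbf S/\Gamma$ presents $\mathcal P/\Gamma$, and strict pullbacks of Kan maps are homotopy pullbacks. Pullback along a Kan map $g$ preserves monomorphisms and weak equivalences. Hence $\Pi_g$ preserves fibrations and trivial fibrations, and on fibrations it computes the dependent product of $\mathcal P$.

**(F2)** Every map $X\to H$ factors as $X\rightarrowtail X^+\to H$, where $X^+$ is the partial map classifier in the topos $\mathbf S/H$. The second map is a trivial fibration, since $X^+$ is injective in that topos. This factorisation commutes with pullback and preserves $\lambda$-smallness.

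**(F3)** There is a univalent $\lambda$-small fibration $\tilde V_\lambda\to V_\lambda$ with fibrant base that satisfies *realignment* [17, §§5, 8]. This means the following. Given a monomorphism $K\to L$ and a $\lambda$-small fibration $X\to L$, every pullback square from $X|_K$ to $\tilde V_\lambda\to V_\lambda$ extends to a pullback square from $X$.

**(F4)** For a fibration between fibrant objects, the univalence axiom is equivalent to univalence in $\mathcal P$. Univalence says that the map from the base to the object of equivalences between fibres is invertible [6]. That object is built from finite limits and dependent products, so $J$ preserves univalence.

Fix $\lambda$ so large that, at every mode, every $Jf$ is presented by a $\lambda$-small fibration. This is possible because the morphisms $f$ form a set.

**Lemma 6.** *Every $\mathcal E$-map $X\to\Gamma$ in $\mathbf S$ admits a weak equivalence over $\Gamma$ to a $\lambda$-small fibration.*

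*Proof.* Classify a fibrant replacement by a map $\Gamma\to V_{\lambda'}$, for some $\lambda'\ge\lambda$. By univalence, the classifying map $V_\lambda\to V_{\lambda'}$ is a monomorphism in $\mathcal P$. Every point of $\Gamma$ lands in its image, by the choice of $\lambda$.

So $X$ is equivalent in $\mathcal P/\Gamma$ to a pullback of $\tilde V_\lambda$. The map to $V_\lambda$ and the equivalence are both represented by strict maps, since their sources are cofibrant and their targets fibrant. ∎

Choose inaccessibles $\lambda\le\lambda_0<\lambda_1<\dots<\lambda_\infty$ successively, with universes $V_{p,i}$ as in (F3), so that every $V_{p,i}\to1$ is $\lambda_{i+1}$-small. We arrange that
$$V_0\subseteq V_1\subseteq\dots\subseteq V_\infty,$$
compatibly with the universal fibrations. To do so, factor a classifying map $V_i\to V_{i+1}$ as in (F2), and replace $V_{i+1}$ by the middle object. Pullback along a trivial fibration preserves all the properties in (F3). At the last stage, realignment gives a classifying map $\bigcup_iV_i\to V_\infty$, which we factor in the same way.

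Let $U_i(c)\subseteq V_i(c)$ be the union of those components at whose points the universal fibration is a homotopy pullback of some $Jf$ with $f\in\mathcal D_i$. These form a subfunctor $U_i$. Let $\pi_i:\tilde U_i\to U_i$ be the restricted fibration.

An objectwise inclusion of components has the right lifting property against all weak equivalences. Hence $U_i$ is fibrant, and $\pi_i$ is univalent.

Call a $\lambda_i$-small fibration that is a $\mathcal D_i$-map an *$i$-fibration*. Any map to $V_i$ classifying an $i$-fibration lands in $U_i$. So $\pi_i$ classifies exactly the $i$-fibrations, with realignment. Also $U_0\subseteq U_1\subseteq\dots\subseteq U_\infty$.

**Lemma 7.** *For finite $i$, the map $\pi_i$ presents $Jv_i$, and $U_i\to1$ is an $(i+1)$-fibration.*

*Proof.* By (F4), $Jv_i$ is univalent, so its classifying map to $V_i$ is a monomorphism in $\mathcal P$. Since $\mathcal D_i$ consists of the pullbacks of $v_i$, the image is exactly $U_i$. The second claim follows from the definition of a hierarchy and the choice of $\lambda_{i+1}$. ∎

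The following use of realignment to obtain cumulativity is standard [8].

**Lemma 8.** *Let $\Theta_0\subseteq\Theta_1\subseteq\dots\subseteq\Theta_\infty$. Suppose $X\to\Theta_\infty$ restricts to an $i$-fibration over $\Theta_i$ for every $i\le\infty$. Then $X$ has a classifying map $\Theta_\infty\to U_\infty$ that takes each $\Theta_i$ into $U_i$.*

*Proof.* Classify $X$ over $\Theta_0$. Realign successively along $\Theta_i\subseteq\Theta_{i+1}$, and finally along $\bigcup_i\Theta_i\subseteq\Theta_\infty$. ∎

## 6. The model

### Contexts

The functor $G_\mu$ has a left adjoint, the colimit over pasts:
$$\Gamma\longmapsto\Bigl(c\mapsto\operatorname*{colim}_{c'B_\mu\to c}\Gamma(c')\Bigr).$$
To make these adjoints compose strictly, we let contexts carry their own locks, as in [18].

An object of $\mathrm{Ctx}_q$ is an object $\Gamma\in\mathbf S_q$ together with, for each $\nu:r\to q$, a representation
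$$\mathrm{Hom}(\Gamma^\nu,-)\cong\mathrm{Hom}(\Gamma,G_\nu-).$$
For $\nu=1$ we require the identity representation. Morphisms are those of $\mathbf S_q$, so $\mathrm{Ctx}_q\simeq\mathbf S_q$.

Put $(\Gamma/\mu)^\nu=\Gamma^{\mu\nu}$, with the representations induced by $G_\mu G_\nu=G_{\mu\nu}$. The Yoneda lemma determines the action on morphisms and 2-cells. The strict 2-functor laws follow from those for $G$.

A type in $\Gamma\in\mathrm{Ctx}_p$ is a map $\Gamma\to U_{p,\infty}$, and a term is a lift to $\tilde U_{p,\infty}$. A type $A$ in $\Gamma/\mu$ thus transposes to a map $\Gamma\to G_\mu U_{p,\infty}$. Define $\Gamma.^\mu A$ to be the pullback of $G_\mu\pi_{p,\infty}$ along this map. It has the required universal property by adjunction. Its projection to $\Gamma$ is a Kan map and an $\mathcal E$-map.

### Stability under substitution

We use Voevodsky's method of generic instances [11]. As a functor of $\Gamma$, the premises of each rule are represented by an object $\Theta_\infty$. It is built from the maps $G_\nu\pi_\infty$ by strict finite limits and dependent products. We interpret the rule once over $\Theta_\infty$ and obtain all other instances by composition. This makes every operation strictly stable.

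For a formation rule, let $\Theta_i\subseteq\Theta_\infty$ be the subobject on which all type parameters lie in $U_i$. It suffices to construct a fibration satisfying the hypothesis of Lemma 8.

### Type formers

**Unit, Σ and function types.** Use identity maps, composites and strict dependent products. A modal function type is the dependent product of a fibration along a pullback of $G_\mu\pi_\infty$. That pullback is a Kan map, so the result is a fibration by (F1).

Corollary 5 shows that all these are $i$-fibrations over $\Theta_i$. The strict universal properties give the β- and η-rules. Function extensionality holds because these dependent products preserve trivial fibrations.

**Positive modalities.** By Corollary 5 and Lemma 6, there is a weak equivalence $G_\mu\tilde U_\infty\to H$ over $G_\mu U_\infty$, where $H$ is a $\lambda$-small fibration. Apply (F2) to this weak equivalence. We obtain
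$$G_\mu\tilde U_\infty\xrightarrow{\ \mathsf{mod}\ }M_\mu\longrightarrow G_\mu U_\infty,$$
a trivial cofibration followed by a fibration. Over $G_\mu U_i$, this fibration is $\lambda_i$-small and equivalent to $G_\mu\pi_i$, so it is an $i$-fibration. This interprets formation and introduction.

For elimination we use a lifting argument, as in [7, 18]. For any $\nu$, the map $G_\nu(\mathsf{mod})$ is a monomorphism and a weak equivalence between Kan maps over $G_{\nu\mu}U_\infty$. By (F1), its pullback along any $\Gamma\to G_{\nu\mu}U_\infty$ is a trivial cofibration. That pullback is exactly
$$\Gamma.^{\nu\mu}A\longrightarrow\Gamma.^\nu\langle\mu|A\rangle .$$
Lift it against the motive in the generic instance. The lift is the eliminator, and the upper triangle of the lifting square is the judgmental β-rule.

**Negative modalities.** If $\mu\dashv\mu^\dagger$, then $G_\mu\dashv G_{\mu^\dagger}$, because $G$ is a 2-functor. The left adjoint preserves trivial cofibrations, so $G_{\mu^\dagger}$ preserves fibrations. Hence $G_{\mu^\dagger}\pi_i$ is already an $i$-fibration. Classify $G_{\mu^\dagger}\pi_\infty$ by Lemma 8. Transposition gives the required bijection on terms.

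**Identity types.** Use the fibrewise cotensor with $\Delta^1$. It presents the diagonal, so it gives $i$-fibrations by Corollary 5. Reflexivity is a monomorphism and a weak equivalence between Kan maps over $U_\infty$. The argument for $\mathsf{mod}$ therefore applies to it, and gives framed path induction.

**Universes.** By Lemma 7, we may classify $U_i\to1$ in $U_{i+1}$. Terms of this type in $\Gamma$ are maps $\Gamma\to U_i$, that is, types that factor through $U_i$. Lemma 8 gives strict closure under the type formers and strict cumulativity. Univalence was established in §5. This proves Theorem A(3).

### What the model denotes

The ∞-category of types in $\Gamma$ is the full subcategory of $\mathcal P_p/\Gamma$ that they span. Its mapping spaces are the simplicial mapping complexes of the corresponding fibrations.

Suppose $\Gamma\simeq JZ$. By Lemmas 2(a) and 4(a) and Proposition 3, the $\mathcal E$-maps into $\Gamma$ form $\mathcal E_p/Z$. Every type is such a map. Conversely, every such map is equivalent to a type, by Lemma 6.

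The projection $\Gamma.^\mu A\to\Gamma$ is an $\mathcal E$-map, so the extended context also lies in the image of $J$. The formers Σ, Π and Id have the stated meaning by (F1) and Proposition 3. This proves A(1).

Now suppose $\Delta.A\to\Delta$ presents $J_pf$, and let $\theta:\Gamma/\mu\to\Delta$. By construction and (1), the type $\langle\mu|A[\theta]\rangle$ is the homotopy pullback of $J_qF_\mu f$ along the transpose $\Gamma\to G_\mu\Delta$. The same holds for negative modalities.

The coercion attached to a 2-cell $\alpha$ is defined by elimination. By the β-rule, it agrees with $G_\alpha$ under the weak equivalences $\mathsf{mod}$. In the same way, the comparison between $\langle\nu|\langle\mu|A\rangle\rangle$ and $\langle\nu\mu|A\rangle$ agrees with the equality $G_\nu G_\mu=G_{\nu\mu}$. Since $J$ is a map of diagrams, this proves A(2).

## 7. Inductive types

The embedding $J$ need not preserve colimits, so we cannot use the inductive types of $\mathbf S$. Fix one of the four formers in A(4), and let $\Theta=\Theta_\infty$ represent its parameters. An *algebra* is a type equipped with the relevant constructors.

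We use two standard facts, provable in univalent type theory [2, 19]. Call an algebra in a universe *homotopy-initial* if its type of homomorphisms to each algebra in that universe is contractible. First, the type of homotopy-initial algebras is a proposition. Second, such an algebra satisfies induction for families in that universe, with propositional computation rules.

### Step 1: propositional computation

Using arbitrary fibrations of $\mathbf S$, form the fibration $\mathrm{Init}\to\Theta$ of homotopy-initial algebras in $U_\infty$. It is a family of propositions. We show that it is inhabited at every point $y(c)\to\Theta$.

By Lemma 4(b), the parameters at this point descend to some $Z\in\mathcal E$. Take the initial algebra over $Z$, apply $J$, and pull back. By Lemma 6, this gives an algebra in $U_\infty$.

Its homotopy-initiality can be checked at points of the object of competing algebras. At such a point, the competing algebra descends to a refinement $Z'\to Z$. The object of homomorphisms is built from finite limits and dependent products. By Proposition 3, it is pulled back from the corresponding object of $\mathcal E/Z'$. That object is terminal, by pullback stability of the initial algebra.

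Thus $\mathrm{Init}\to\Theta$ is a trivial fibration, and it has a section. This gives a homotopy-initial algebra $H\to\Theta$, which we may take to be $\lambda$-small by Lemma 6. If the hierarchy is closed under the former, the description at points shows that $H$ is a $\mathcal D_i$-map over $\Theta_i$.

### Step 2: judgmental computation

Let $\Phi$ be the strict endofunctor of $\mathbf S/\Theta$ describing the point constructors. For the empty type, the natural numbers, W-types and pushouts, $\Phi X$ is respectively
$$\varnothing,\qquad 1\sqcup X,\qquad \sum_{a:A}X^{B(a)},\qquad A\sqcup B.$$
Since $H$ is a $\Phi$-algebra, $\Phi$ lifts to $\mathbf S/H$. On that category define
$$RX=\Phi X\sqcup X^+,$$
pointed by $X\to X^+$. This endofunctor is accessible. As a pointed endofunctor it therefore has an initial algebra $H^\sharp$, built by a transfinite sequence using only $R$ and colimits [12]. This is a W-type with reductions in the sense of Swan [20].

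The map $H^\sharp\to H$ is a map of $\Phi$-algebras. It is a retract of $(H^\sharp)^+\to H$, so it is a trivial fibration. After lifting the path constructor, if there is one, $H^\sharp$ is again homotopy-initial.

The construction commutes with pullback in $\Theta$, since $R$ and colimits do. Over a representable object of $\mathbf S$ mapping to $\Theta_i$, the functor $R$ preserves objects of size less than $\lambda_i$. It also preserves $\theta$-filtered colimits for a regular $\theta<\lambda_i$ exceeding the sizes of $C$ and the arities. The sequence therefore converges before stage $\lambda_i$, and $H^\sharp$ is $\lambda_i$-small over $\Theta_i$. Classify it by Lemma 8, or only in $U_\infty$ if the hierarchy is not closed under the former.

Now pull back to the generic instance of the elimination rule. The motive is a fibration $Y\to H^\sharp$, and the methods make it a map of $\Phi$-algebras. Propositional induction gives a section $f$ and a fibrewise homotopy
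$$h:f\circ\mathsf{con}\sim\mathsf{con}\circ\Phi f .$$
Put
$$Y'=\sum_{x:H^\sharp}\ \sum_{y:Y(x)}\bigl(f(x)=y\bigr).$$
Make $Y'$ a $\Phi$-algebra as follows. On the first two components, apply the constructor. On the third, use $h$, followed by the constructor applied to the paths in the recursive arguments, if there are any. Then $Y'\to Y$ and $Y'\to H^\sharp$ are strict algebra maps, and the latter is a trivial fibration.

Lifting against this trivial fibration gives a retraction $(Y')^+\to Y'$ over the retraction $(H^\sharp)^+\to H^\sharp$. Thus $Y'\to H^\sharp$ is a map of $R$-algebras. By initiality it has an algebra section
$$x\mapsto(x,f'(x),k(x)).$$
The section $f'$ satisfies the point computation rules strictly.

For pushouts, $k$ restricts to $h$ on $A\sqcup B$. By naturality of $k$, the action of $f'$ on the path constructor is the transport along $h$ of the action of $f$. By the propositional computation rule for $f$, this equals the prescribed path.

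This proves A(4) and completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

Regard the ∞-toposes as small in a universe above $\Omega$. We must supply inductive types and a hierarchy closed under them.

Write each $\mathcal E_p$ as an accessible lex localisation of a presheaf ∞-category. An accessible functor between presentable ∞-categories preserves $\tau$-filtered colimits and $\tau$-compact objects for all sufficiently large inaccessible $\tau$ [14, §5.4.2; 13]. Take such a $\tau<\Omega$ for all the $F_\mu$, all the reflectors and all the inclusions at once, and larger than the sites.

An object is then $\tau$-compact exactly when its values are $\tau$-small spaces. A morphism is relatively $\tau$-compact exactly when its objectwise homotopy fibres are $\tau$-small. Let $\mathcal D_p^\tau$ be the class of these morphisms. It has a univalent classifier [14, §6.1.6]. It is closed under composition, diagonals and dependent products, because these are computed in presheaves and $\tau$ is inaccessible.

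**Closure under the functors.** Let $f:X\to Y$ lie in $\mathcal D_p^\tau$, and let $T\to F_\mu Y$ have $\tau$-compact source. Write $Y$ as a $\tau$-filtered colimit of $\tau$-compact objects $Y_j$. The map from $T$ factors through some $F_\mu Y_j$. Since $F_\mu$ is lex,
$$T\times_{F_\mu Y}F_\mu X\simeq T\times_{F_\mu Y_j}F_\mu(Y_j\times_YX).$$
The right side is $\tau$-compact. Hence $F_\mu f\in\mathcal D_q^\tau$.

**Inductive types.** Initial objects and pushouts exist and are stable, because colimits are universal. Natural numbers and W-types are colimits of the initial chains of accessible endofunctors, and pullback preserves these chains.

Suppose the base and the parameters are $\tau$-compact. Then the endofunctors preserve $\tau$-compact objects. They also preserve $\theta$-filtered colimits for some regular $\theta<\tau$: take $\theta$ above the sizes of the site and the parameters, and above the accessibility rank of the inclusion. So all four constructions are $\tau$-small colimits of $\tau$-compact objects, and $\mathcal D_p^\tau$ is closed under them.

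Finally, choose such cardinals $\tau_0<\tau_1<\cdots$ so that the classifying objects for $\tau_i$ are $\tau_{i+1}$-compact at every mode. They give a hierarchy, and Theorem A applies. ∎

## 9. Scope

These are interpretation theorems. We do not claim an equivalence between a homotopy theory of models and one of diagrams. As in MATT itself, modalities with a judgmental η-rule are obtained for right adjoints in $\mathcal M$, and the other modalities are positive. General recursive higher inductive types are not treated.

## References

1. F. L. Aagaard, M. B. Kristensen, D. Gratzer, L. Birkedal. Unifying cubical and multimodal type theory. *LMCS* 20(4), 2024.
2. S. Awodey, N. Gambino, K. Sojakova. Homotopy-initial algebras in type theory. *J. ACM* 63, 2017.
3. M. Barr. Representation of categories. *J. Pure Appl. Algebra* 41, 1986.
4. L. Birkedal, R. Clouston, B. Mannaa, R. E. Møgelberg, A. M. Pitts, B. Spitters. Modal dependent type theory and dependent right adjoints. *MSCS* 30, 2020.
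5. E. M. Cherradi. Interpreting type theory in a quasicategory: a Yoneda approach. arXiv:2207.01967.
6. D. Gepner, J. Kock. Univalence in locally cartesian closed ∞-categories. *Forum Math.* 29, 2017.
7. D. Gratzer, G. A. Kavvos, A. Nuyts, L. Birkedal. Multimodal dependent type theory. *LMCS* 17(3), 2021.
8. D. Gratzer, M. Shulman, J. Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012.
9. D. Gratzer, J. Weinberger, U. Buchholtz. Directed univalence in simplicial homotopy type theory. arXiv:2407.09146.
10. A. Joyal, M. Tierney. Quasi-categories vs Segal spaces. *Contemp. Math.* 431, 2007.
11. K. Kapulkin, P. L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). *JEMS* 23, 2021.
12. G. M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. *Bull. Austral. Math. Soc.* 22, 1980.
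13. G. Lo Monaco. Dependent products and 1-inaccessible universes. *Theory Appl. Categ.* 37, 2021.
14. J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
15. B. Mannaa, R. E. Møgelberg. The clocks they are adjunctions: denotational semantics for Clocked Type Theory. *FSCD* 2018.
16. E. Riehl, D. Verity. Homotopy coherent adjunctions and the formal theory of monads. *Adv. Math.* 286, 2016.
17. M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.
18. M. Shulman. Semantics of multimodal adjoint type theory. *ENTICS* 3, 2023. arXiv:2303.02572.
19. K. Sojakova. Higher inductive types as homotopy-initial algebras. *POPL* 2015.
20. A. Swan. W-types with reductions and the small object argument. arXiv:1802.07588.
21. T. Uemura. Homotopy type theory as a language for diagrams of ∞-logoses. *LMCS* 22(1), 2026.
22. Homotopy Type Theory and Elementary ∞-Toposes: Proof of the Internal Language Conjecture. arXiv:2612.00624.
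23. Homotopy Type Theory as the Internal Language of Elementary ∞-Toposes. arXiv:2612.10708.
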